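\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fP}{\mathfrak P}
\newcommand{\leg}[3]{\left(\frac{#1}{#2}\right)_{\!#3}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Art}{Art}

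\title[Direct summands of even $K$-groups]{On direct summands of the even $K$-groups of number fields of given signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a given finite abelian group of odd order is a direct summand of $K_{2m}(\O_F)$, for all $m\geq 1$ at once, for infinitely many number fields $F$ of any sufficiently large degree and any signature. The fields have full symmetric Galois group, and their degree may be prime to the order of the group. The proof has three steps. We first build locally trivial Galois cohomology classes from Kummer classes over a cyclotomic extension of $F$. We then construct fields carrying many such classes by polynomial interpolation. Finally, we evaluate a duality pairing by the power reciprocity law. We also show that the $n$-rank of $K_{2m}(\O_F)$ can be at least a constant multiple of the degree, with an explicit constant depending on $n$.
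\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $F$ be a number field with ring of integers $\O_F$. By theorems of Quillen and Borel, the groups
$$
K_2(\O_F),\ K_4(\O_F),\ K_6(\O_F),\ \ldots
$$
are finite. They are higher analogues of the class group $\Cl_F$. For the class group, one knows that no restriction on the degree or the signature prevents divisibility by a given integer. Indeed, Nakano \cite{Nak}, extending work of Yamamoto \cite{Yam} and Azuhata--Ichimura \cite{AI}, proved that for every $n$ and every signature $(r_1,r_2)$ of degree at least $2$, infinitely many fields of that signature have a class group containing $(\Z/n)^{r_2+1}$. This paper concerns the same question for $K_{2m}(\O_F)$: which groups occur in it when the signature of $F$ is fixed?

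There are two reasons for asking. First, heuristics of Cohen--Lenstra type, formulated for quadratic fields in \cite{JKPSZ}, predict that each odd prime divides $\#K_{2m}(\O_F)$ for a positive proportion of fields. Second, if $F$ is totally real and $k$ is even, the odd part of $\#K_{2k-2}(\O_F)$ is essentially the numerator of $\zeta_F(1-k)$. Up to a power of $2$, this zeta value is the constant term of the Hilbert Eisenstein series of weight $k$.

We answer the question for groups of odd order in all sufficiently large degrees. The statements use the following notation.
\begin{itemize}
\item $d\geq 2$ is an integer, and $(r_1,r_2)$ is a pair of nonnegative integers with $r_1+2r_2=d$.
\item An \emph{$\fS_d$-field} is a number field of degree $d$ whose Galois closure has the symmetric group $\fS_d$ as Galois group. It has no subfield other than $\Q$ and itself.
\item $n>1$ is an odd integer, $\mu_n$ is the group of $n$th roots of unity, and $\phi$ is Euler's function.
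\end{itemize}

\begin{thm}\label{thm:summand}
Let $G$ be a finite abelian group of odd exponent $n$, generated by $r$ elements. If $d>2r\phi(n^2)$, then there are infinitely many $\fS_d$-fields $F$ of signature $(r_1,r_2)$ such that $G$ is isomorphic to a direct summand of $K_{2m}(\O_F)$ for every $m\geq 1$, and also to a direct summand of $\Cl_F$.
\end{thm}

If one asks only for a subgroup, a smaller degree suffices.

\begin{thm}\label{thm:rank}
Let $L$ be a subfield of $\Q(\mu_n)$ of degree $e$. Let $\mathcal M$ be the set of integers $m\geq 1$ such that $\Gal(\overline\Q/L)$ acts trivially on $\mu_n^{\otimes(m+1)}$.
\begin{enumerate}
\item There are infinitely many $\fS_d$-fields $F$ of signature $(r_1,r_2)$ such that $K_{2m}(\O_F)$ contains $(\Z/n)^{\lfloor (d-1)/e\rfloor}$ for every $m\in\mathcal M$.
\item The same holds with the exponent $\lfloor d/e\rfloor$ if we keep only those $m\in \mathcal M$ for which no prime $p\mid n$ satisfies $(p-1)\mid(m+1)$.
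\end{enumerate}
\end{thm}

For $L=\Q(\mu_n)$ the set $\mathcal M$ contains every $m\geq1$. For the maximal real subfield $L=\Q(\mu_n)^+$ it contains every odd $m$. The second choice gives the two corollaries below, in which $w_k(F)=\#H^0(F,\Q/\Z(k))$.

\begin{cor}\label{cor:tame}
Let $p\geq 5$ be prime. In every signature of degree $d\geq (p-1)/2$, there are infinitely many $\fS_d$-fields $F$ for which $K_2(\O_F)$ has $p$-rank at least $\lfloor 2d/(p-1)\rfloor$.
\end{cor}

\begin{cor}\label{cor:zeta}
There are infinitely many totally real $\fS_d$-fields $F$ such that, for all even $k\geq 2$ and all primes $p\mid n$,
$$
\ord_p\bigl(w_k(F)\,\zeta_F(1-k)\bigr)\geq \left\lfloor \frac{2(d-1)}{\phi(n)}\right\rfloor\ord_p(n).
$$
\end{cor}

The earlier constructions of $p$-torsion in even $K$-groups that we know of are of two kinds. The first compares $K$-groups with class groups by means of Tate's theorem \cite{Tat} and reflection; see Keune \cite{Keu}, Browkin \cite{Bro} and Kimura \cite{Kim}. It produces families when $F$ contains a large subfield of $\Q(\mu_p)$, or when the relevant power of the mod $p$ cyclotomic character has very small order, as for $K_2$ and $p=3,5$. The second is genus theory in extensions of degree $p$; see Kolster--Movahhedi \cite{KM}. For general $p$ and $m$, neither applies to $\fS_d$-fields with $p\nmid d$. As far as we know, for such fields even the divisibility of $\#K_{2m}(\O_F)$ by an arbitrary odd integer is not in the literature.

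Our results do not settle the question in small degree. For example, we do not prove that every prime divides $\#K_2(\O_F)$ for some imaginary quadratic field $F$. Nor do we control the complement of $G$ in Theorem~\ref{thm:summand}.

\subsection{Ideas of the proof}
By Poitou--Tate duality, $p$-torsion in $K_{2m}(\O_F)$ is detected by classes in $H^1(F,\Z/q(-m))$, for $q$ a power of $p$, that are unramified everywhere and trivial above $p$. Over a suitable cyclotomic extension $E$ of $F$, the coefficients become $\mu_q$. We write $F=\Q(\theta)$ and corestrict the Kummer class of
$$
1-a/\theta\in E^\times,
$$
where $a$ is a cyclotomic number. If the minimal polynomial $f$ of $\theta$ takes perfect power values at $a$ and $0$, the class is unramified at good primes. If $f$ is $\ell$-adically close to the constant $-1$, then $\theta$ is $\ell$-adically large, and the class is trivial above $\ell$.

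Prescribing the values of $f$ at rational points goes back to Ankeny--Brauer--Chowla \cite{ABC} and is the basis of \cite{AI} and \cite{Nak}. Levin \cite{Lev} combined it with Hilbert's irreducibility theorem. We take from Bilu--Gillibert \cite{BG} the idea of constructing unramified characters by forcing local splitting at the bad primes, which avoids any loss from the unit group. Here we interpolate at cyclotomic points in order to reach all Tate twists.

To obtain a direct summand, we use a second cyclotomic number $b$, for which $1-b/\theta$ generates a power of an ideal $\fb$ of $E$. The value of our class on $\fb$ turns out to be a power residue symbol in a fixed cyclotomic field. The reciprocity law then lets us make the matrix of these values diagonal. This matrix plays the role of R\'edei's matrix \cite{Red} for quadratic class groups.

\subsection{Outline}
Section~\ref{sec:coh} recalls the cohomological description of $K$-groups and proves a criterion for subgroups and one for direct summands. Section~\ref{sec:poly} constructs the polynomials and studies their roots locally. The theorems and corollaries are proved in Section~\ref{sec:main}.

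\subsection{Notation}
We write $G_E$ for the absolute Galois group of a field $E$. A finite place $w$ of a number field is identified with its normalized valuation. For a set $S$ of rational primes, $w\mid S$ means that $w$ lies above a prime in $S$. For $a$ in a number field $L$, or in $L\otimes\R$, we write $P_a(x)$ for the characteristic polynomial of multiplication by $a$. Elements $\alpha_i\in E^\times$ are \emph{independent modulo $n$th powers} if $\prod\alpha_i^{k_i}\in E^{\times n}$ implies that $n$ divides every $k_i$. They are then independent modulo $q$th powers for each $q\mid n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$K$-groups and Galois cohomology}\label{sec:coh}
In this section $F$ is any number field, $p$ is an odd prime, and $q$ is a power of $p$.

\subsection{Duality}
Let $G_{F,p}$ be the Galois group of the maximal extension of $F$ unramified outside $p$ and $\infty$. For a finite $G_{F,p}$-module $M$ of $p$-power order, put
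$$
\cS^i(M)=\ker\Bigl(H^i(G_{F,p},M)\longrightarrow\bigoplus_{v\mid p}H^i(F_v,M)\Bigr).
$$
The infinite places play no role because $p$ is odd. We use the following known results.

\begin{thm}\label{thm:known}
Let $m\geq 1$.
\begin{enumerate}
\item There are isomorphisms $K_{2m}(\O_F)/q\cong H^2(G_{F,p},\Z/q(m+1))$, compatible with reduction from $q$ to its divisors.
\item There is a perfect pairing of finite groups
$$
\langle\ ,\ \rangle:\cS^1(M)\times \cS^2(\Hom(M,\mu_{p^\infty}))\longrightarrow \Q_p/\Z_p,
$$
functorial in $M$.
\end{enumerate}
\end{thm}

\begin{proof}
The Quillen--Lichtenbaum conjecture, a consequence of the work of Rost and Voevodsky, gives $K_{2m}(\O_F)\otimes\Z_p\cong H^2(G_{F,p},\Z_p(m+1))$; see \cite[Theorem~VI.8.2]{Wei}. Part (1) follows because $G_{F,p}$ has $p$-cohomological dimension at most $2$ \cite[\S 8.3]{NSW}. Part (2) is Poitou--Tate duality \cite[\S 8.6]{NSW}.
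\end{proof}

We identify $\Z/q(-m)$ with the $q$-torsion of $\Q_p/\Z_p(-m)$. Its dual is $\Z/q(m+1)$, and inclusions are dual to reduction maps.

\begin{cor}\label{cor:sub}
Let $m\geq 1$. If $\cS^1(\Z/q(-m))$ contains $(\Z/q)^r$, then so does $K_{2m}(\O_F)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:known}, the group $(\Z/q)^r$ is a subquotient of $K_{2m}(\O_F)$. Every subquotient of a finite abelian group is isomorphic to a subgroup.
\end{proof}

\subsection{Twisted Kummer classes}
Let $m\geq 0$. Let $E/F$ be a finite Galois extension with group $\Delta$ such that $G_E$ acts trivially on $\Z/q(-m-1)$, and fix a generator $\xi$ of this module. For $\alpha\in E^\times$, let $(\alpha)_q\in H^1(E,\mu_q)$ be its Kummer class, and put
$$
c_q(\alpha)=\cores_{E/F}\bigl((\alpha)_q\cup\xi\bigr)\in H^1(F,\Z/q(-m)).
$$
Since $E/F$ is Galois, we have
\begin{equation}\label{eq:res}
\res_{E}\,c_q(\alpha)=\sum_{\sigma\in\Delta}(\sigma\alpha)_q\cup\sigma\xi .
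\end{equation}

\begin{lemma}\label{lem:kummer}
Let $S$ be a finite set of primes containing $p$, such that $E/F$ is unramified at the finite places outside $S$. Suppose that $\alpha$ is a $q$th power in $E_w$ for every $w\mid S$. Then $c_q(\alpha)\in\cS^1(\Z/q(-m))$ under either of the following conditions.
\begin{enumerate}
\item We have $q\mid w(\alpha)$ for all $w\nmid S$.
\item We have $\sum_{\sigma\in\Delta}\sigma\xi=0$, and for each place $v\nmid S$ of $F$ there is $\gamma\in F^\times$ such that $q\mid w(\gamma\alpha)$ for all $w\mid v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The localization of $c_q(\alpha)$ at $v$ is the sum over $w\mid v$ of the local corestrictions of $(\alpha)_q\cup\xi$. Hence it vanishes for $v\mid S$.

Let $v\nmid S$. An inertia group at $v$ is contained in $G_E$. Under (1), every term of (\ref{eq:res}) vanishes on it. Under (2), the projection formula gives $c_q(\gamma)=(\gamma)_q\cup\sum_\sigma\sigma\xi=0$, so we may replace $\alpha$ by $\gamma\alpha$ and argue in the same way. Thus $c_q(\alpha)$ is unramified at all finite places and trivial above $p$.
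\end{proof}

\subsection{A criterion for direct summands}
Suppose that $\nu$ is odd, that $\mu_\nu\subset E$, and that $E(\alpha^{1/\nu})/E$ is unramified. For a fractional ideal $\fb$ of $E$ with Artin symbol $\Art(\fb)$, put
$$
[\alpha,\fb]_\nu=\Art(\fb)(\alpha^{1/\nu})/\alpha^{1/\nu}\in\mu_\nu .
$$
If $q\mid \nu$, then $[\alpha,\fb]_q=[\alpha,\fb]_\nu^{\nu/q}$.

\begin{prop}\label{prop:criterion}
Let $n_1,\ldots,n_r$ be divisors of $n$, let $E=F(\mu_{n^2})$, and let $\Delta=\Gal(E/F)$. Let $S$ be a finite set of primes containing those dividing $n$. Suppose that elements $\alpha_1,\ldots,\alpha_r\in E^\times$ and fractional ideals $\fb_1,\ldots,\fb_r$ of $E$ satisfy the following conditions.
\begin{enumerate}
\item The element $\alpha_i$ is an $n_i$th power in $E_w$ for $w\mid S$, and $n_i\mid w(\alpha_i)$ for $w\nmid S$.
\item The ideal $\fb_j^{n_j}$ is principal.
\item For $\sigma\in\Delta$, the root of unity $[\sigma\alpha_i,\fb_j]_{n_i}$ has order $n_i$ if $\sigma=1$ and $i=j$, and is $1$ otherwise.
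\end{enumerate}
Then $\bigoplus_i\Z/n_i$ is isomorphic to a direct summand of $K_{2m}(\O_F)$ for every $m\geq 1$, and to one of $\Cl_F$.
\end{prop}

\begin{proof}
It suffices to treat one prime $p\mid n$ at a time. Let $q$ and $q_i$ be the $p$-parts of $n$ and $n_i$. We use the following observation. Suppose that a finite abelian group $X$ has elements $x_j$ killed by $q_j$ and characters $\chi_i:X\to\Q_p/\Z_p$ killed by $q_i$, such that
\begin{equation}\label{eq:diag}
\chi_i(x_i)\text{ has order }q_i,\qquad \chi_i(x_j)=0\quad (i\neq j).
\end{equation}
Then the composite $\bigoplus\Z/q_j\to X\to\bigoplus q_i^{-1}\Z/\Z$ is an isomorphism, so $\bigoplus\Z/q_j$ is a direct summand of $X$.

Fix $m\geq 0$ and an isomorphism of abstract groups $\Q_p/\Z_p(-m)\cong\Q_p/\Z_p$. For $c\in\cS^1(\Z/q^2(-m))$, the restriction $\res_E c$ is a homomorphism on $G_E$, because $\mu_{q^2}\subset E$. It is unramified at every place, so it factors through $\Cl_E$. Define a character of $\cS^1(\Z/q^2(-m))$ by
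$$
\psi_j(c)=(\res_E c)(\Art(\fb_j))\in\Q_p/\Z_p .
$$
By (2), $\psi_j$ is killed by $n_j$, and hence by $q_j$.

By (1) and Lemma~\ref{lem:kummer}, the class $c_i=c_{q_i}(\alpha_i)$ lies in $\cS^1(\Z/q_i(-m))$. Let $c_i'$ be its image in $\cS^1(\Z/q^2(-m))$. Formula (\ref{eq:res}) gives
$$
\psi_j(c_i')=\sum_{\sigma\in\Delta}[\sigma\alpha_i,\fb_j]_{q_i}\otimes\sigma\xi .
$$
By (3), this has order $q_i$ if $i=j$, and is zero otherwise.

Suppose that $m\geq1$, and take $X=K_{2m}(\O_F)/q^2$. By Theorem~\ref{thm:known}, there is $x_j\in\cS^2(\Z/q^2(m+1))\subset X$, killed by $q_j$, with $\psi_j=\langle\,\cdot\,,x_j\rangle$. Extend the character $\langle c_i,\cdot\,\rangle$ of $\cS^2(\Z/q_i(m+1))$ to $K_{2m}(\O_F)/q_i$, and let $\chi_i$ be its pullback to $X$. Then $\chi_i$ is killed by $q_i$, and functoriality of the pairing gives
$$
\chi_i(x_j)=\langle c_i,x_j\bmod q_i\rangle=\langle c_i',x_j\rangle=\psi_j(c_i').
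$$
So (\ref{eq:diag}) holds, and $\bigoplus\Z/q_j$ is a direct summand of $X$. The cyclic factors of order less than $q^2$ occur with the same multiplicities in $X$ and in the $p$-part of $K_{2m}(\O_F)$. Since $q_j\leq q<q^2$, the assertion for $K_{2m}(\O_F)$ follows.

For the class group, take $m=0$ and $X=\Cl_F$. Then $c_i$ is an unramified character of $G_F$ of odd order, so it defines a character $\chi_i$ of $X$. Let $x_j$ be the $p$-primary component of the class of $N_{E/F}\fb_j$. Functoriality of the Artin map gives $\chi_i(x_j)=\psi_j(c_i')$, and (\ref{eq:diag}) holds again.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of polynomials}\label{sec:poly}
We first choose a polynomial $A$ whose roots will be the interpolation points. We then find congruence conditions that control Galois groups, and finally construct the polynomial $f$ defining $F$.

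A polynomial is \emph{Morse} if its derivative has simple roots and its critical values are distinct. Among monic polynomials of degree $d$, this condition is Zariski open, and it holds for $x^d-x$. It is preserved by translating $x$ and by adding a constant. If $A\in\Q[x]$ is Morse, then $A(x)-T$ has Galois group $\fS_d$ over $\overline\Q(T)$ \cite[\S 4.4]{Ser}.

\subsection{The archimedean place}

\begin{lemma}\label{lem:real}
Let $L$ be a Galois number field of degree $e$. Let $\delta\in\{0,1\}$ and $h\geq0$ satisfy $he+\delta\leq d$. Consider tuples $(z_1,\ldots,z_h,B)$, where $z_i\in L\otimes\R$ and $B\in\R[x]$ is monic of degree $d-he-\delta$. On a nonempty open set of such tuples, the polynomial
$$
A=x^\delta B\,P_{z_1}\cdots P_{z_h}
$$
has the following property:
\begin{itemize}
\item[$(*)$] $A$ is separable and Morse, and for some real $s\neq0$ the polynomial $sA-1$ is separable with exactly $r_1$ real roots.
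\end{itemize}
\end{lemma}

\begin{proof}
The property is open, so one example suffices. The field $L$ is totally real or totally complex.

Suppose that $L$ is totally real. Choose a monic Morse polynomial $A$ with $d$ distinct real roots, and translate so that $0$ is one of them. Then $A$ has the required form. Its local maxima are positive, and its local minima are negative and distinct. As $c$ decreases from $0$ to $-\infty$, the number of real roots of $A-c$ therefore falls from $d$ to $0$ or $1$ in steps of $2$. Choose a noncritical $c<0$ for which this number is $r_1$, and put $s=1/c$.

Suppose that $L$ is totally complex, so that $e$ is even. Choose a monic separable Morse polynomial $g\in\R[x]$ of degree $d$ with $r_1$ real roots. Put $A=g+c$ with $|c|$ large, and $s=1/c$. Then $(*)$ holds. If $d$ is odd, $A$ has one real root, and $he\leq d-1$. If $d$ is even and $\delta=0$, take $c>0$, so that $A$ has no real root. If $d$ is even and $\delta=1$, take $c<0$, so that $A$ has two real roots; here $he\leq d-2$. In every case $A$ has at least $he$ nonreal roots, and it has a real root if $\delta=1$. After a translation it has the required form.
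\end{proof}

\subsection{Galois groups and independence}
We need Hilbert's irreducibility theorem in a form that depends only on congruences.

\begin{lemma}\label{lem:hilbert}
Let $A\in\Q[x]$ be monic and Morse of degree $d$. Let $K$ be a number field containing $\mu_n$, let $R\subset K^\times$ be finite, and let $S'$ be a finite set of primes. There are an integer $s_1$ and a finite set of primes $\Sigma$, disjoint from $S'$, with the following property. If $f\in\Q[x]$ has degree $d$ and
$$
f\equiv s_1A-1\pmod{\ell\,\Z_{(\ell)}[x]}\qquad\text{for all }\ell\in\Sigma,
$$
then $f$ has Galois group $\fS_d$ over $K$. Moreover, for a root $\theta$ of $f$, the elements $1-a/\theta$ with $a\in R$ are independent modulo $n$th powers in $K(\theta)$.
\end{lemma}

\begin{proof}
Regard $K(x)$ as an extension of $K(s)$ through $s=1/A(x)$. It has degree $d$, and its Galois closure has group $\fS_d$. The functions $1-a/x$ have distinct simple zeros, so their $n$th roots generate an extension of $K(x)$ of degree $n^{\#R}$. Every Hilbert subset of $K$ contains infinitely many rational integers \cite[Chapters 12 and 13]{FJ}. So there is an integer $s_1\neq0$ such that both conclusions hold for $f_1=s_1A-1$ and a root $\theta_1$ of $f_1$.

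We now apply Chebotarev's theorem. For each cycle type in $\fS_d$, choose a prime of $K$ of degree one modulo which $f_1$ has that factorization type. For each $a\in R$, choose a prime of $K(\theta_1)$ of degree one, with residue field $\FF_\ell$, at which $1-a/\theta_1$ generates $\FF_\ell^\times/\FF_\ell^{\times n}\cong\Z/n$ and all the other $1-a'/\theta_1$ are nonzero $n$th powers. Let $\Sigma$ consist of the rational primes below these. We take them outside $S'$, and so large that $f_1$ has separable reduction of degree $d$ and that $\theta_1$ and the elements of $R$ are units above them.

The Galois group of $f$ over $K$ then meets every conjugacy class of $\fS_d$, so it is $\fS_d$. The prime attached to $a\in R$ gives an embedding $K\to\Q_\ell$ and a simple root $\bar\theta_1$ of $f$ modulo $\ell$. Since $f$ is irreducible over $K$, Hensel's lemma extends this to an embedding $K(\theta)\to\Q_\ell$ under which $\theta$ reduces to $\bar\theta_1$. Hence $\prod_{a'}(1-a'/\theta)^{k_{a'}}$ can be an $n$th power only if $n\mid k_a$.
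\end{proof}

\subsection{Interpolation}\label{sec:interp}
Fix a monic polynomial $A\in\Q[x]$ of degree $d$ satisfying $(*)$, and a factorization
$$
A=A_0A_1\cdots A_r\qquad(r\geq0)
$$
into nonconstant monic polynomials in $\Q[x]$. Let $I_i\in\Q[x]$ be the polynomial of degree less than $d$ which is $1$ at the roots of $A_i$ and $0$ at the other roots of $A$. Thus $\sum_iI_i=1$. Fix positive divisors $n_0=n,n_1,\ldots,n_r$ of $n$. Let $S$ be a finite set of primes containing those that divide $n$ or the denominator of a coefficient of some $A_i$ or $I_i$.

For integers $t,u_0,\ldots,u_r$, put
\begin{equation}\label{eq:f}
f=tA-\sum_{i=0}^r u_i^{n_i}I_i .
\end{equation}
Then $f(z)=-u_i^{n_i}$ for every root $z$ of $A_i$.

\begin{defn}
The polynomial (\ref{eq:f}) is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item It is separable of degree $d$ and has exactly $r_1$ real roots.
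\item The $u_i$ are distinct primes outside $S$.
\item For every root $z$ of $A_i$, the number $f'(z)$ is a unit at all places above $u_i$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:exist}
Let $M\geq1$. There are admissible polynomials with $t$ in any prescribed class modulo $M$ and with the $u_i$ in any prescribed invertible classes modulo $M$.
\end{prop}

\begin{proof}
Let $s$ be as in $(*)$. Fix a small $\varepsilon>0$ and let $X$ tend to infinity. By the prime number theorem in arithmetic progressions, there are distinct primes $u_i$ in the prescribed classes with
$$
X\leq u_i^{n_i}\leq(1+\varepsilon)X .
$$
They tend to infinity with $X$, so (2) holds. Consider the integers $t$ in the prescribed class with $|t/X-s|\leq\varepsilon$. Their number $T$ also tends to infinity. For all of them, the coefficients of $f/X$ are within $O(\varepsilon)$ of those of $sA-1$, so (1) holds if $\varepsilon$ is small enough.

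By Galois conjugation, it suffices to check (3) at one place above each $u_i$ of the splitting field of $A$. For large $X$, the number $A'(z)$ is a unit there and $u_i\nmid M$. The condition that $f'(z)=tA'(z)-\sum_ju_j^{n_j}I_j'(z)$ be a unit therefore excludes at most one class of $t$ modulo $u_i$. Altogether at most $d(T/\min_i u_i+1)$ values of $t$ are excluded, and this is less than $T$ for large $X$.
\end{proof}

\subsection{Local properties of the roots}
We keep the notation of Section~\ref{sec:interp}. We first treat the primes in $S$.

\begin{lemma}\label{lem:bad}
There is an integer $M_S$, divisible only by primes in $S$, with the following property. Suppose that $f$ is admissible and that
\begin{equation}\label{eq:cong}
t\equiv0,\qquad u_0\equiv\cdots\equiv u_r\equiv1\pmod{M_S}.
\end{equation}
Then each $u_i$ is an $n$th power in $\Q_\ell$ for all $\ell\in S$. Moreover, if a number field $E$ contains a root $z$ of $A$ and a root $\theta$ of $f$, then $1-z/\theta$ is a unit and an $n$th power in $E_w$ for all $w\mid S$.
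\end{lemma}

\begin{proof}
Let $\ell\in S$ and $0<\eta<1$. If $M_S$ is divisible by a high power of $\ell$, then all coefficients of
$$
f+1=tA-\sum_i(u_i^{n_i}-1)I_i
$$
have $\ell$-adic absolute value at most $\eta$. Evaluating at $\theta$ gives $1\leq\eta\max(1,|\theta|_\ell)^d$, so $|\theta|_\ell\geq\eta^{-1/d}$. For small $\eta$, the binomial series for $(1-z/\theta)^{1/n}$ therefore converges to a unit of $E_w$. The same series gives the assertion about $u_i$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $f$ be admissible and irreducible over a number field $L$, and let $E=L(\theta)$ for a root $\theta$ of $f$. Let $z\in L$ be a root of $A_i$.
\begin{enumerate}
\item Let $w\nmid S$ be a place of $E$ with $w(\theta-z)>0$. Then $w\mid u_i$ and $w(\theta-z)=n_i\,w(u_i)$. Moreover, $u_i^{n_i}/(\theta-z)\equiv f'(z)$ modulo $w$.
\item Above each prime $\lambda\mid u_i$ of $L$ there is exactly one prime $\fP_{\lambda,z}$ of $E$ at which $\theta-z$ has positive valuation. It is unramified of degree one over $\lambda$.
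\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(x)=f(z)+(x-z)g(x)$. Both $z$ and the coefficients of $g$ are integral outside $S$, and
$$
(\theta-z)\,g(\theta)=u_i^{n_i}.
$$
If $w(\theta-z)>0$, then $\theta$ is integral at $w$, so $w\mid u_i$. Also $g(\theta)\equiv g(z)=f'(z)$ modulo $w$, and this is a unit by admissibility. This proves (1). Since $z$ is a simple root of $f$ modulo $\lambda$, Hensel's lemma shows that $f$ has exactly one root congruent to $z$ in an algebraic closure of $L_\lambda$, and that this root lies in $L_\lambda$. This proves (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}
In both proofs we fix an arbitrary number field $K\supset\Q(\mu_{n^2})$, and we construct a field $F$ that is linearly disjoint from $K$. Since $K$ may be taken to contain any finite list of fields, this produces infinitely many $F$ up to isomorphism.

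\subsection{Proof of main results: subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Put $\delta=1$ in part (1) and $\delta=0$ in part (2), and let $h=\lfloor(d-\delta)/e\rfloor$. Part (2) imposes no condition on the $K$-groups when $L=\Q$, so there we may assume $e\geq2$. By Lemma~\ref{lem:real} and density, there are $a_1,\ldots,a_h\in L$ and a monic $B\in\Q[x]$ such that
$$
A=x^\delta B\,P_{a_1}\cdots P_{a_h}
$$
satisfies $(*)$. The $he$ conjugates of the $a_i$ are distinct and nonzero. Let $R$ be the set of these conjugates.

Apply Section~\ref{sec:interp} to the trivial factorization $A=A_0$, so that $f=tA-u_0^n$. Let $s_1$ and $\Sigma$ be given by Lemma~\ref{lem:hilbert} with $S'=S$. By Proposition~\ref{prop:exist}, there is an admissible $f$ satisfying (\ref{eq:cong}), with $t\equiv s_1$ and $u_0\equiv1$ modulo each prime in $\Sigma$. Let $\theta$ be a root of $f$. Then $F=\Q(\theta)$ is an $\fS_d$-field of signature $(r_1,r_2)$, linearly disjoint from $K$. Put $E=L(\theta)$ and $\Delta=\Gal(E/F)=\Gal(L/\Q)$. The extension $E/F$ is unramified at the finite places outside $S$.

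Let $m$ be as in the relevant part of the theorem, let $p\mid n$, and let $q$ be the $p$-part of $n$. Put $\alpha_i=1-a_i/\theta$. We claim that
\begin{equation}\label{eq:claim}
c_q(\alpha_i)\in\cS^1(\Z/q(-m)).
\end{equation}
By Lemma~\ref{lem:bad}, $\alpha_i$ is a local $q$th power above $S$. Let $v\nmid S$ be a place of $F$. If $v(\theta)<0$, then $\alpha_i$ is a unit above $v$. If $v(\theta)\geq0$, then Lemma~\ref{lem:good} gives $n\mid w(\theta-a_i)$ for all $w\mid v$. In part (1), $0$ is a root of $A$, so also $n\mid w(\theta)$, and Lemma~\ref{lem:kummer}(1) applies. In part (2), the element $\sum_\sigma\sigma\xi$ lies in $H^0(\Q,\Z/q(-m-1))$, which vanishes because $(p-1)\nmid(m+1)$. Then Lemma~\ref{lem:kummer}(2) applies, with $\gamma=1$ if $v(\theta)<0$ and $\gamma=\theta$ otherwise. This proves (\ref{eq:claim}).

Write $\sigma\xi=\epsilon_\sigma\xi$ with $\epsilon_\sigma\in(\Z/q)^\times$. If $\sum_ik_i\,c_q(\alpha_i)=0$, then (\ref{eq:res}) shows that
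$$
\prod_{i=1}^h\prod_{\sigma\in\Delta}(1-\sigma a_i/\theta)^{k_i\epsilon_\sigma}\in E^{\times q}.
$$
By Lemma~\ref{lem:hilbert}, $q$ divides every $k_i$. So the classes $c_q(\alpha_i)$ generate a group isomorphic to $(\Z/q)^h$. Applying Corollary~\ref{cor:sub} for each $p\mid n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:tame} and~\ref{cor:zeta}]
The first corollary is Theorem~\ref{thm:rank}(2) with $n=p$, $L=\Q(\mu_p)^+$ and $m=1$. For $F$ totally real, $k\geq2$ even and $p$ odd, Wiles's proof of the main conjecture \cite{Wil} and the Quillen--Lichtenbaum conjecture give
$$
\ord_p\bigl(w_k(F)\,\zeta_F(1-k)\bigr)=\ord_p\#K_{2k-2}(\O_F);
$$
see \cite[\S VI.8]{Wei}. The second corollary now follows from Theorem~\ref{thm:rank}(1) with $L=\Q(\mu_n)^+$.
\end{proof}

\subsection{Proof of main results: direct summands}
We now prove Theorem~\ref{thm:summand}. Write $G=\bigoplus_{i=1}^r\Z/n_i$ with $n_i\mid n$. Put
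$$
L=\Q(\mu_{n^2}),\qquad e=\phi(n^2),\qquad \Delta=\Gal(L/\Q).
$$
Choose distinct primes $\ell_1,\ldots,\ell_r>2re$ congruent to $1$ modulo $n^2$, and a prime $\lambda_j$ of $L$ above each $\ell_j$. The map $z\mapsto(\sigma z)_{\sigma\in\Delta}$ identifies $L\otimes\Q_{\ell_j}$ with a product of $e$ copies of $L_{\lambda_j}=\Q_{\ell_j}$.

Apply Lemma~\ref{lem:real} with $h=2r$ and $\delta=1$. By weak approximation, we can choose $a_i,b_i\in L$ and a monic $B\in\Q[x]$ of degree $d-2re-1$ so that, on putting
$$
A_0=xB,\qquad A_i=P_{a_i}P_{b_i}\quad(1\leq i\leq r),\qquad A=A_0A_1\cdots A_r,
$$
the following conditions hold.
\begin{enumerate}
\item[(a)] The polynomial $A$ satisfies $(*)$.
\item[(b)] For each $j$, the $2re$ numbers $\sigma a_i,\sigma b_i$ are units at $\lambda_j$. Their pairwise differences are also units there, with the single exception that $a_j-b_j$ has valuation $1$.
\item[(c)] For each $j$, we have $B\equiv x^{\deg B}\pmod{\ell_j}$.
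\end{enumerate}
Let $R=\{\sigma a_i:\sigma\in\Delta,\ 1\leq i\leq r\}$, and put
$$
\kappa(a,j)=1-a/b_j\qquad(a\in R,\ 1\leq j\leq r).
$$
By (b) and (c), the $A_i$ are pairwise coprime modulo each $\ell_j$, so the $I_i$ are integral at each $\ell_j$. We may therefore take the set $S$ of Section~\ref{sec:interp} to contain none of the $\ell_j$. Enlarge it, still avoiding the $\ell_j$, so that all $a\in R$ and all $b_j$ are $S$-units and so that, outside $S$, we have
\begin{equation}\label{eq:kappa}
(\kappa(a,j))=
\begin{cases}
\lambda_j&\text{if }a=a_j,\\
(1)&\text{otherwise.}
\end{cases}
\end{equation}
This is possible because (b) gives these assertions at all primes above $\ell_1\cdots\ell_r$.

Let $s_1$ and $\Sigma$ be given by Lemma~\ref{lem:hilbert} with $S'=S\cup\{\ell_1,\ldots,\ell_r\}$. By Proposition~\ref{prop:exist}, there is an admissible polynomial $f$ such that
\begin{itemize}
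\item the congruences (\ref{eq:cong}) hold;
\item $t\equiv s_1$ and $u_0\equiv\cdots\equiv u_r\equiv1$ modulo each prime in $\Sigma$;
\item $u_j$ is a primitive root modulo $\ell_j$ for $1\leq j\leq r$, and no $u_i$ is divisible by any $\ell_j$.
\end{itemize}
Let $\theta$ be a root of $f$. As before, $F=\Q(\theta)$ is an $\fS_d$-field of signature $(r_1,r_2)$, linearly disjoint from $K$. The field $E=L(\theta)=F(\mu_{n^2})$ has Galois group $\Delta$ over $F$.

We first compute some power residue symbols in $L$. The symbol with a rational prime $u$ as lower entry is the product of the symbols at the primes of $L$ above $u$.

\begin{lemma}\label{lem:recip}
Let $a\in R$ and $1\leq j\leq r$.
\begin{enumerate}
\item The symbol $\leg{\kappa(a,j)}{u_j}{n}$ has order $n$ if $a=a_j$, and is $1$ otherwise.
\item We have $\leg{-af'(0)}{u_0}{n}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be one of the $u_i$, and let $\kappa\in L^\times$ be a unit above $u$. By Lemma~\ref{lem:bad}, $u$ is a local $n$th power at all places above $S$, and $L$ has no real place. The product formula for Hilbert symbols \cite[\S VI.8]{Neu} therefore reads
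$$
\leg{\kappa}{u}{n}=\prod_{\lambda\nmid S,\ \lambda\nmid u}\left(\leg{u}{\lambda}{n}\right)^{\ord_\lambda\kappa}.
$$
Part (1) follows from (\ref{eq:kappa}), since $u_j$ generates the multiplicative group of the residue field of $\lambda_j$. The same formula gives $\leg{a}{u_0}{n}=1$, since $a$ is an $S$-unit. Finally, $-f'(0)$ and $u_0$ are rational, so $\leg{-f'(0)}{u_0}{n}$ is fixed by complex conjugation. It has odd order and is therefore $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summand}]
We verify the three conditions of Proposition~\ref{prop:criterion} for
$$
\alpha_i=1-a_i/\theta,\qquad
\fb_j=\prod_{\lambda\mid u_j}\fP_{\lambda,b_j}\cdot\prod_{\lambda\mid u_0}\fP_{\lambda,0}^{-n/n_j},
$$
where $\lambda$ runs over primes of $L$ and the $\fP_{\lambda,z}$ are those of Lemma~\ref{lem:good}.

Let $z$ be a root of $A_i$ with $i\geq1$. The element $1-z/\theta=(\theta-z)/\theta$ is a unit above $S$ by Lemma~\ref{lem:bad}. It is also a unit at every $w\nmid S$ with $w(\theta)<0$. The primes $u_i$ are unramified in $L$, so Lemma~\ref{lem:good}, applied to the roots $z$ and $0$, gives
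\begin{equation}\label{eq:divisor}
(1-z/\theta)=\prod_{\lambda\mid u_i}\fP_{\lambda,z}^{\,n_i}\cdot\prod_{\lambda\mid u_0}\fP_{\lambda,0}^{-n}.
\end{equation}
For $z=a_i$, this and Lemma~\ref{lem:bad} give condition (1). For $z=b_j$, it gives $\fb_j^{n_j}=(1-b_j/\theta)$, which is condition (2).

It remains to check condition (3). Let $\sigma\in\Delta$ and $a=\sigma a_i$, so that $\sigma\alpha_i=1-a/\theta$. Each prime $\fP_{\lambda,z}$ has the same residue field as $\lambda$. At $\fP_{\lambda,b_j}$, the element $\sigma\alpha_i$ is congruent to the unit $\kappa(a,j)$. Hence
$$
[\sigma\alpha_i,\fP_{\lambda,b_j}]_{n_i}=\leg{\kappa(a,j)}{\lambda}{n_i}.
$$
At $\fP_{\lambda,0}$, Lemma~\ref{lem:good}(1) shows that
$$
u_0^n\cdot\sigma\alpha_i=(\theta-a)\,\frac{u_0^n}{\theta}\equiv-af'(0),
$$
which is a unit. Since $u_0^n$ is an $n_i$th power, we get
$$
[\sigma\alpha_i,\fP_{\lambda,0}]_{n_i}=\leg{-af'(0)}{\lambda}{n_i}.
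$$
Taking the product over the primes dividing $\fb_j$, we find
$$
[\sigma\alpha_i,\fb_j]_{n_i}=\leg{\kappa(a,j)}{u_j}{n_i}\cdot\left(\leg{-af'(0)}{u_0}{n_i}\right)^{-n/n_j}.
$$
By Lemma~\ref{lem:recip}, this has order $n_i$ if $a=a_j$, and is $1$ otherwise. Since $A$ is separable, $\sigma a_i=a_j$ holds exactly when $\sigma=1$ and $i=j$. So condition (3) holds.

Proposition~\ref{prop:criterion} now shows that $G$ is isomorphic to a direct summand of $\Cl_F$ and of $K_{2m}(\O_F)$ for every $m\geq1$.
\end{proof}

\begin{thebibliography}{JKPSZ}

\bibitem[ABC]{ABC} N. C. Ankeny, R. Brauer, and S. Chowla, A note on the class-numbers of algebraic number fields, Amer. J. Math. \textbf{78} (1956), 51--61.

\bibitem[AI]{AI} T. Azuhata and H. Ichimura, On the divisibility problem of the class numbers of algebraic number fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1984), 579--585.

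\bibitem[BG]{BG} Yu. Bilu and J. Gillibert, Chevalley--Weil theorem and subgroups of class groups, Israel J. Math. \textbf{226} (2018), 927--956.

\bibitem[Bro]{Bro} J. Browkin, On the $p$-rank of the tame kernel of algebraic number fields, J. Reine Angew. Math. \textbf{432} (1992), 135--149.

\bibitem[FJ]{FJ} M. D. Fried and M. Jarden, Field arithmetic, third edition, Springer-Verlag, Berlin, 2008.

\bibitem[JKPSZ]{JKPSZ} B. W. Jordan, Z. Klagsbrun, B. Poonen, C. Skinner, and Y. Zaytman, Statistics of $K$-groups modulo $p$ for the ring of integers of a varying quadratic number field, Tunis. J. Math. \textbf{2} (2020), 287--307.

\bibitem[Keu]{Keu} F. Keune, On the structure of the $K_2$ of the ring of integers in a number field, $K$-Theory \textbf{2} (1989), 625--645.

\bibitem[Kim]{Kim} I. Kimura, Divisibility of orders of $K_2$ groups associated to quadratic fields, Demonstratio Math. \textbf{39} (2006).

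\bibitem[KM]{KM} M. Kolster and A. Movahhedi, Galois co-descent for \'etale wild kernels and capitulation, Ann. Inst. Fourier \textbf{50} (2000), 35--65.

\bibitem[Lev]{Lev} A. Levin, Ideal class groups, Hilbert's irreducibility theorem, and integral points of bounded degree on curves, J. Th\'eor. Nombres Bordeaux \textbf{19} (2007), 485--499.

\bibitem[Nak]{Nak} S. Nakano, On ideal class groups of algebraic number fields, J. Reine Angew. Math. \textbf{358} (1985), 61--75.

\bibitem[Neu]{Neu} J. Neukirch, Algebraic number theory, Grundlehren Math. Wiss. 322, Springer-Verlag, Berlin, 1999.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt, and K. Wingberg, Cohomology of number fields, second edition, Grundlehren Math. Wiss. 323, Springer-Verlag, Berlin, 2008.

\bibitem[R\'ed]{Red} L. R\'edei, Arithmetischer Beweis des Satzes \"uber die Anzahl der durch vier teilbaren Invarianten der absoluten Klassengruppe im quadratischen Zahlk\"orper, J. Reine Angew. Math. \textbf{171} (1934), 55--60.

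\bibitem[Ser]{Ser} J.-P. Serre, Topics in Galois theory, second edition, A K Peters, Wellesley, 2008.

\bibitem[Tat]{Tat} J. Tate, Relations between $K_2$ and Galois cohomology, Invent. Math. \textbf{36} (1976), 257--274.

\bibitem[Wei]{Wei} C. Weibel, The $K$-book: an introduction to algebraic $K$-theory, Grad. Stud. Math. 145, Amer. Math. Soc., Providence, 2013.

\bibitem[Wil]{Wil} A. Wiles, The Iwasawa conjecture for totally real fields, Ann. of Math. \textbf{131} (1990), 493--540.

\bibitem[Yam]{Yam} Y. Yamamoto, On unramified Galois extensions of quadratic number fields, Osaka J. Math. \textbf{7} (1970), 57--76.

\end{thebibliography}
\end{document}
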